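# Consistent Rationing on Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise the rationing rules that extend consistently from one resource to a bipartite network, completing a classification begun by Moulin and Sethuraman. The extendable rules form a calibrated family: losses are sorted into ordered layers, and within a layer shares follow a nondecreasing function of the loss. We assume no strict monotonicity and allow agents of different types. Each calibrated rule has exactly one continuous, symmetric, edge-consistent extension that is invariant to merging resources. The characterisation relies on treating a complete network as a single resource. Without this requirement, order preservation remains necessary, but the Talmud rule acquires a continuous consistent extension.

## 1 Introduction

Scarce supplies often come with access constraints. A depot can serve only some hospitals, a reservoir only some towns, and a worker can take only some kinds of job. A planner who has settled on a rule for dividing one resource must then decide how to apply it to several resources with overlapping sets of claimants.

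Moulin and Sethuraman (2013a) propose consistency as the guide. If an agent or a resource leaves with its part of the flow, the remaining flow should not be revised. They also require a network without access constraints to be treated as one pooled resource. Proportional division, constrained equal awards (CEA) and constrained equal losses (CEL) extend under these requirements. Most other familiar rules, including the Talmud rule, do not.

Which rules extend? Moulin and Sethuraman (2011) "come close to characterize" them. They introduce the loss calibrated rules, under which shares are proportional to a fixed function of losses, and show that these are essentially the only extendable rules (Moulin and Sethuraman, 2013b). The qualification matters: CEA and CEL are themselves only limit points of that family.

We give the exact answer. A rule extends if and only if it belongs to a layered version of their family, in which higher layers of losses take absolute priority and the calibrating function may jump. Equivalently, their necessary condition for extendability is also sufficient. The result covers agents of different types, and hence weights and priority classes. We also determine all symmetric, continuous network rules that are edge consistent and invariant to merging resources.

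Section 3 asks how much of the restriction is due to consistency. If pooling is dropped, an extendable rule must still be order preserving. Conversely, every symmetric, continuous, consistent rule that is order preserving and strictly resource monotonic extends with continuous shares, and the Talmud rule extends with continuous flows.

**Related literature.** The single-resource problem goes back to O'Neill (1982) and Aumann and Maschler (1985). We use the parametric representation of Young (1987) and his replication argument for resource monotonicity. Types are treated as in Kaminski (2006). Chambers and Moreno-Ternero (2017) and Schlegel (2026) obtain characterisations without strict monotonicity under composition axioms, for a single resource.

The network model, its axioms and the entropy objective in Appendix A are due to Moulin and Sethuraman (2013a,b). Chandramouli and Sethuraman (2013) study a consistent extension of the uniform rule. İlkılıç and Kayı (2014) extend rules to networks through pairwise comparisons of agents instead. Our layers have the structure of the conditional probability systems of Myerson (1986). The uniqueness argument in Appendix C is of the familiar gross-substitutes kind.

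## 2 Model and characterisation

### 2.1 Networks, rules and consistency

Each agent $i$ has a **type** $\tau_i$ in an arbitrary set $T$. There are infinitely many potential agents of each type and infinitely many potential resources. Moulin and Sethuraman study the case of one type.

A **problem** $P=(G,x,r)$ consists of a bipartite graph $G$ between finitely many agents and resources, **claims** $x_i\ge0$ and **capacities** $r_a\ge0$. A **flow** is a vector $\varphi\in\mathbb R_+^G$ with
$$\sum_i\varphi_{ia}=r_a,\qquad y_i:=\sum_a\varphi_{ia}\le x_i .$$
We consider only problems that admit a flow. We call $y_i$ the **share** of $i$, $\ell_i=x_i-y_i$ its **loss**, and $(\varphi_{ia})_i$ the **column** of $a$.

A **network rule** $H$ selects a flow in every problem. A **standard rule** $h(x,E)$ does so when there is one resource, of capacity $E$, adjacent to all agents. We say that $H$ **extends** $h$ if they agree on these problems. We use the following requirements.

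**Symmetry.** The rule commutes with renaming resources and with type-preserving renaming of agents.

**Continuity.** For each graph, the flow is continuous in claims and capacities.

**Node consistency.** If a node is deleted and the selected flows on its edges are subtracted from its neighbours' claims or capacities, the rule selects the remaining flow.

**Edge consistency.** The same holds when one edge is deleted and its flow is subtracted at both ends, and when an isolated node is deleted.

**Reduction of complete graphs (RCG).** On a complete graph, the shares are $h(x,\sum_ar_a)$.

**Merge invariance.** Replacing two resources that have the same neighbours by one resource with their total capacity adds their columns and changes nothing else.

Edge consistency implies node consistency, and merge invariance implies RCG.

A standard rule is **admissible** if it is symmetric, continuous and consistent under the deletion of agents. A profile $((\ell_i,y_i))_i$ is **fair** for $h$ if $y=h(\ell+y,\sum_iy_i)$. For an admissible rule, subprofiles and limits of fair profiles are fair.

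**Instalment invariance.** If $y=h(x,E)$ and $0\le\delta\le1$, then
$$h\bigl(x-\delta y,(1-\delta)E\bigr)=(1-\delta)y .$$

Thus a fair profile stays fair when its shares are scaled down and its losses are held fixed. This is the necessary condition of Moulin and Sethuraman (2013a).

### 2.2 The calibrated family

Let $X=T\times(0,\infty)$ be the set of pairs of a type and a positive loss. A **calibration** consists of a complete preorder $\preceq$ on $X$, whose indifference classes are the **layers**, and a function $\beta:X\to(0,\infty)$. For $s<t$ we require $(\tau,s)\preceq(\tau,t)$, and $\beta(\tau,s)\le\beta(\tau,t)$ if the two points share a layer. The **rate** of the calibration is
$$R(\xi,\eta)=\begin{cases}0,&\eta\prec\xi,\\ \beta(\eta)/\beta(\xi),&\eta\sim\xi,\\ \infty,&\eta\succ\xi.\end{cases}$$
Write $R_{ij}(s,t)=R((\tau_i,s),(\tau_j,t))$. This is nonincreasing in $s$, nondecreasing in $t$, and satisfies $R_{ji}(t,s)=1/R_{ij}(s,t)$.

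A **chain** from $j$ to $i$ is a path or cycle $j=i_0,a_1,i_1,\dots,a_k,i_k=i$ in $G$, with $k\ge1$. Put
$$\Pi^-(\varphi)=\prod_{m=1}^k\varphi_{i_{m-1}a_m},\qquad \Pi^+(\varphi)=\prod_{m=1}^k\varphi_{i_ma_m}.$$
A transfer from $j$ to $i$ along the chain lowers the factors of $\Pi^-$ and raises those of $\Pi^+$. A flow with losses $\ell$ is **balanced** if

- **(B1)** $\Pi^-\le\Pi^+$ on every cycle, and hence $\Pi^-=\Pi^+$ by reversing it;
- **(B2)** $\Pi^-\le R_{ij}(s,t)\,\Pi^+$ on every path from $j$ to $i$, whenever $0<s<\ell_i$, $t>\ell_j$ and $R_{ij}(s,t)<\infty$.

With one resource, these conditions reduce to $y_j\le R_{ij}(s,t)\,y_i$.

**Proposition 2.1 (Calibrated rules).** *For every calibration, each problem has exactly one balanced flow. The network rule $H^R$ that selects it is symmetric, continuous, edge consistent and merge invariant.*

The proof is in Appendix A. We write $h^R$ for the standard rule that $H^R$ extends, and call it a **calibrated rule**.

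With one type and one layer, a continuous $\beta$ with $\beta(0+)=0$ gives the loss calibrated rule $y_i=\lambda\beta(\ell_i)$. Proportional division is $\beta(s)=s$. A constant $\beta$ gives CEA, and placing each loss in its own layer gives CEL. With several types, one layer and $\beta(\tau,s)=w_\tau$ give weighted CEA. Ordering the layers by type gives priority classes.

**Example 2.2 (A cap on losses).** Take one type and the layers $(0,c]$ and $(c,\infty)$, with $\beta(s)=s$ on the first and $\beta(s)=s-c$ on the second. If $E\le\sum_i(x_i-c)_+$, the rule divides $E$ in proportion to $(x_i-c)_+$. Otherwise it assigns losses $\min\{c,\theta x_i\}$ for a common $\theta\in[0,1]$. The rule first brings every loss down to $c$, and then keeps losses proportional subject to this cap.

**Theorem 2.3 (Characterisation).** *For a standard rule $h$, the following are equivalent:*

1. *$h$ has a symmetric, continuous, node-consistent extension that satisfies RCG;*
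2. *$h$ has a symmetric, continuous, edge-consistent, merge-invariant extension;*
3. *$h$ is admissible and instalment invariant;*
4. *$h$ is calibrated.*

*If $h=h^R$, then $H^R$ is the only extension with the properties in 2.*

The proof is in Appendix B. Without strict monotonicity, two losses need not determine the ratio of the corresponding shares. We show that the possible ratios are ordered as the losses vary, and use compactness to select one rate that serves all losses and types.

The extension in statement 1 need not be unique: CEA and CEL have infinitely many (Moulin and Sethuraman, 2013a).

## 3 Beyond pooled resources

RCG excludes the Talmud rule. That rule divides $E\le\sum_ix_i/2$ by CEA on half-claims, and otherwise divides the total loss in this way. For $x=(2,6)$ and $E=3$ it gives $(1,2)$. After half of each share is paid, it gives $(3/4,3/4)$ rather than $(1/2,1)$, violating instalment invariance. We now drop RCG.

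### 3.1 Order preservation

A standard rule is **order preserving** if, among agents of one type, a larger claim has a weakly larger share and a weakly larger loss. For admissible rules, this means that no fair pair of one type has $\ell_1>\ell_2$ and $y_1<y_2$.

**Proposition 3.1 (Order preservation is necessary).** *A standard rule with a symmetric, continuous, node-consistent extension is order preserving.*

*Proof.* Suppose a fair pair of one type has $\ell_1>\ell_2$ and $y_1<y_2$. A list of columns in $\mathbb R_+^2$ defines a complete network on these two agents: the capacities are the column sums, and the claims are $\ell$ plus the row sums. Call the list *selected* if the extension selects it there. The list $(y)$ is selected, and sublists of selected lists are selected. By symmetry, columns with the same sum in a selected list are equal.

Let $L$ be a selected list containing $y$, and let $0<\delta\le y_2-y_1$. We show that $(L,z)$ is selected for some $z$ with $z_2-z_1=\delta$.

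In the problem defined by $(L,z)$, let $u(z)$ be the selected flow from the new resource to agent 2, minus $z_2$. The function $u$ is continuous. By consistency, $u(z)=0$ exactly when $(L,z)$ is selected. Also $u\ge0$ when $z_2=0$, and $u\le0$ when $z_1=0$.

Put $E=y_1+y_2$. On the segment $z_1+z_2=E$, the only possible zero of $u$ is $y$. Since $u(E,0)\ge0$, we have $u\ge0$ on the part of this segment where $z_2\le y_2$. Hence
$$u(0,\delta)\le0\le u\bigl(\tfrac{E-\delta}2,\tfrac{E+\delta}2\bigr),$$
and $u$ vanishes on the segment between these two points. This gives the required $z$.

Choose $n$ with $\delta=(\ell_1-\ell_2)/n\le y_2-y_1$. Add $n$ such columns and delete $y$. The agents now have equal claims and unequal losses, contradicting symmetry. ∎

### 3.2 Extending the Talmud rule

A standard rule is **strictly resource monotonic** if every agent with a positive claim gains when $E$ increases.

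**Theorem 3.2 (Extensions without RCG).** *Suppose there is one type. Let $h$ be the Talmud rule, or an admissible rule that is order preserving and strictly resource monotonic. Then $h$ has a symmetric, edge-consistent extension whose shares are continuous. Every node-consistent extension of $h$ gives the same shares. For the Talmud rule, the flows can also be chosen continuously.*

The proof is in Appendix C. In particular, neither RCG nor merge invariance can be omitted from Theorem 2.3.

## 4 Conclusion

When a complete network is treated as one resource, the consistently extendable rules are exactly the calibrated rules. Edge consistency and merge invariance then determine the flow on every network. The exclusion of the Talmud rule is due to pooling, since consistency and continuity alone allow it to extend. Without pooling, we have a necessary condition and broad sufficient conditions, but no exact description of the rules that extend with continuous flows.

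## Appendix A. Proof of Proposition 2.1

Balancedness is a property of the pair $(\varphi,\ell)$. It is preserved under limits because the bounds on $s$ and $t$ in (B2) are strict.

**Lemma A.1 (Uniqueness).** *A problem has at most one balanced flow.*

*Proof.* Let $\varphi\ne\varphi'$ be balanced. Direct an edge towards its resource if $\varphi'<\varphi$ on it, and towards its agent if $\varphi'>\varphi$. Then $|\varphi'-\varphi|$ is conserved at each resource and has net outflow $\ell_i'-\ell_i$ at agent $i$. By flow decomposition, there is a directed cycle, or a directed path from an agent $j$ with $\ell'_j>\ell_j$ to an agent $i$ with $\ell'_i<\ell_i$. On this chain,
$$\Pi^-(\varphi)>\Pi^-(\varphi')\ge0,\qquad \Pi^+(\varphi')>\Pi^+(\varphi)\ge0 .$$
For a cycle, these inequalities contradict (B1).

For a path, choose $s\in(\ell_i',\ell_i)$ and $t\in(\ell_j,\ell_j')$, and put $\rho=R_{ij}(s,t)$. Condition (B2) for $\varphi$ excludes $\rho=0$. Applied to $\varphi'$ on the reversed path, it gives $\Pi^+(\varphi')\le\rho^{-1}\Pi^-(\varphi')$, which excludes $\rho=\infty$. Therefore
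$$\Pi^-(\varphi)\le\rho\,\Pi^+(\varphi)<\rho\,\Pi^+(\varphi')\le\Pi^-(\varphi'),$$
a contradiction. ∎

Call a problem **positive** if it admits a flow that is positive on every edge. Every problem is a limit of positive problems on the same graph: add $\varepsilon$ to each edge of a flow and adjust claims and capacities.

**Lemma A.2 (Product flows).** *A positive problem has flows $\varphi^n_{ia}=u_i^nv_a^n$, with losses $\ell^n$ and $u_i^n,v_a^n>0$, that have the following property. Let $G'$ be any graph on the same nodes. If, along a subsequence, $\ell^n\to\ell$ and $u_i^nv_a^n\to\psi_{ia}<\infty$ for all $ia\in G'$, then $\psi$ is balanced on $G'$ with losses $\ell$.*

*Proof.* Consider the finitely many points of $X$ formed by a type in the problem and one of the first $n$ positive rationals. Number their layers from the bottom and multiply $\beta$ by $M^m$ on the $m$th layer. Take $M$ so large that values in a higher layer are at least $n$ times those in a lower one.

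The result is nondecreasing in the loss for each type. Extend it to continuous, nondecreasing, positive functions $\beta_n(\tau,\cdot)$ on $\mathbb R$. For all positive rationals $s,t$,
$$\beta_n(\tau_j,t)/\beta_n(\tau_i,s)\longrightarrow R_{ij}(s,t).$$

Let $\varphi^n$ minimise, over all flows, the convex function
$$\sum_{ia\in G}\varphi_{ia}\log\varphi_{ia}+\sum_i\int_0^{\ell_i}\log\beta_n(\tau_i,z)\,dz .$$
It is positive on every edge, because the problem is positive and $z\log z$ has slope $-\infty$ at zero. The constraints are linear, so the Kuhn–Tucker conditions give $\varphi^n_{ia}=u_i^nv_a^n$ with positive factors satisfying
$$u_i^n\le\beta_n(\tau_i,\ell_i^n),\quad\text{with equality if }\ell_i^n>0 .$$

On any chain from $j$ to $i$ in $G'$, the products $u^nv^n$ satisfy $\Pi^-=(u_j^n/u_i^n)\Pi^+$. This gives (B1) in the limit. If $0<s<\ell_i$ and $t>\ell_j$, then for large $n$ in the subsequence,
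$$u_j^n/u_i^n\le\beta_n(\tau_j,t)/\beta_n(\tau_i,s).$$
This gives (B2) for rational $s,t$. Monotonicity of $R_{ij}$ gives it for all $s,t$. ∎

*Proof of Proposition 2.1.* Lemma A.2 with $G'=G$ gives a balanced flow in every positive problem. Taking limits gives one in every problem. It is unique by Lemma A.1.

For convergent problems, every limit point of their balanced flows is balanced in the limiting problem. Uniqueness therefore gives continuity. It also gives symmetry. Deleting an edge with its flow preserves all losses and creates no chains, which proves edge consistency.

Finally, let $a$ and $b$ have the same neighbours, with $r_a\ge r_b$. By (B1) on four-cycles, the column of $b$ is $c$ times that of $a$ for some $c\ge0$. Merging amounts to deleting $b$ and multiplying the column of $a$ by $1+c$. On every chain through $a$, both products are multiplied by $1+c$. The merged flow is therefore balanced. ∎

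## Appendix B. Proof of Theorem 2.3

We use the following form of the representation theorem.

**Theorem (Young, 1987).** *Let $h$ be admissible and fix a type. There is a continuous $f:\mathbb R_+\times[0,1]\to\mathbb R_+$, nondecreasing in its second argument, with $f(x,0)=0$ and $f(x,1)=x$, such that the allocations chosen for agents of this type are exactly the vectors $(f(x_i,\lambda))_i$.*

Thus a profile of one type is fair exactly when its points lie on one curve
$$C_\lambda=\{(x-f(x,\lambda),\,f(x,\lambda)):x\ge0\}.$$

For any agents, losses $\ell$ and total $M$, there is a fair profile with these losses and this total. Indeed, the map $y\mapsto h(\ell+y,M)$ has a fixed point by Brouwer's theorem.

In Lemmas B.1–B.4, $h$ is admissible and instalment invariant.

**Lemma B.1 (Order preservation).** *The rule $h$ is order preserving.*

*Proof.* Fix a type. No fair pair satisfies
$$y_2-y_1\ge\ell_1-\ell_2>0, \tag{1}$$
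since scaling down its shares would produce equal claims with unequal shares. Hence the loss is nondecreasing in the claim along each $C_\lambda$.

Suppose $C_\lambda$ contains $(s,y)$ and $(t,y')$ with $s<t$ and $y>y'$. We may assume that each of $s,t$ is attained at only one point of the curve. To arrange this, pass to the last point with loss $s$ and the first point with loss $t$. Then move them slightly towards each other, avoiding the countably many losses that are attained more than once.

For large $M$, take a fair pair with losses $s,t$ and total $M$. By (1), its first share exceeds its second by less than $t-s$. Scale the total down to $y+y'$ and let $M\to\infty$ along a subsequence. We obtain a fair pair $(s,u),(t,v)$ with $u\le v$ and $u+v=y+y'$. Thus $u<y$ and $v>y'$.

Let this pair lie on $C_\mu$. On $C_\lambda$, the claim $s+u$ has loss below $s$, so $f(s+u,\lambda)>u$ and $\lambda>\mu$. The claim $t+v$ has loss above $t$, so $f(t+v,\lambda)<v$ and $\lambda<\mu$. This is a contradiction. ∎

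**Lemma B.2 (Resource monotonicity).** *For two agents of any types, both shares are nondecreasing in $E$.*

*Proof.* We follow Young's replication argument. Suppose the same claims give $y$ at $E$ and $y'$ at $E'>E$, with $y_2'<y_2$. Choose $n$ such that $y_1+ny_2>y_1'+ny_2'$.

Consider agent 1 together with $n$ copies of agent 2. At capacity $e$, let $p(e)$ be the combined share of agent 1 and one copy. The function $p$ is continuous and runs from $0$ to $x_1+x_2$. By consistency and symmetry, $p(e)$ determines all shares and hence $e$. Thus $p$ is strictly increasing. But $p(y_1+ny_2)=E$ and $p(y_1'+ny_2')=E'$, a contradiction. ∎

**Lemma B.3 (Ordered ratios).** *Let $(\ell_1,y_1),(\ell_2,y_2)$ and $(s,u),(t,v)$ be fair pairs for the same two types. If $s<\ell_1$ and $t>\ell_2$, then $uy_2\le vy_1$.*

*Proof.* Otherwise, after scaling down the shares of one pair, we may assume $u>y_1$ and $v<y_2$. Apply $h$ to all four agents, with their respective claims and capacity $y_1+y_2+u+v$.

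Suppose the first pair receives at least $y_1+y_2$. By consistency and Lemma B.2, its second agent has share at least $y_2$ and loss at most $\ell_2$. The second agent of the other pair has share at most $v<y_2$ and loss at least $t>\ell_2$. These agents have the same type, contradicting Lemma B.1.

If the first pair receives less, its first agent has share at most $y_1$ and loss at least $\ell_1$. The first agent of the other pair has share at least $u>y_1$ and loss at most $s<\ell_1$. This again contradicts Lemma B.1. ∎

**Lemma B.4 (A common rate).** *The rule $h$ is calibrated.*

*Proof.* We seek $R:X^2\to[0,\infty]$ with the following properties.

- **(R1)** $R(\xi,\xi)=1$ and $R(\eta,\xi)=1/R(\xi,\eta)$. Moreover, $R(\xi,\zeta)=R(\xi,\eta)R(\eta,\zeta)$ unless the two factors are $0$ and $\infty$.
- **(R2)** $R((\tau,s),(\tau,t))\ge1$ for $s\le t$.
- **(R3)** Let $\xi=(\sigma,s)$ and $\eta=(\tau,t)$. For every fair pair of types $\sigma,\tau$ with $s<\ell_1$ and $t>\ell_2$, either $R(\xi,\eta)=\infty$ or $y_2\le R(\xi,\eta)y_1$.

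Each instance of these conditions defines a closed subset of the compact space $[0,\infty]^{X\times X}$. It therefore suffices to satisfy them on each finite set $S\subset X$.

Take a fair profile with total one and with one agent for each point of $S$, having that point's type and loss. Put the points with positive shares in the top layer, and let $\beta$ equal their shares. Remove them and repeat with the remaining points. The resulting rate satisfies (R1). It satisfies (R2) by Lemma B.1, applied at the first stage at which one of the two points is removed.

For (R3), suppose $\xi\ne\eta$ and $R(\xi,\eta)<\infty$. At the stage when $\xi$ is removed, $\eta$ is still present. Their shares $u>0$ and $v$ give a fair pair with $R(\xi,\eta)=v/u$, so Lemma B.3 applies. For $\xi=\eta$, (R3) follows from Lemma B.1.

Compactness now gives $R$ on all of $X^2$. Define $\eta\preceq\xi$ by $R(\xi,\eta)<\infty$. By (R1), this is a complete preorder. Choose a point $\xi_0$ in each layer and set $\beta(\eta)=R(\xi_0,\eta)$ on that layer. By (R1) and (R2), this is a calibration with rate $R$. By (R3) and consistency, every allocation chosen by $h$ is balanced. Lemma A.1 gives $h=h^R$. ∎

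**Lemma B.5 (Uniqueness of the extension).** *A symmetric, continuous, edge-consistent, merge-invariant extension $H$ of $h^R$ equals $H^R$.*

*Proof.* Let $\varphi=H(P)$. By consistency, (B2) holds on paths with one resource.

Next, (B1) holds on four-cycles. By consistency, it suffices to consider a complete network with two agents and two resources. If the capacities are positive rationals, split both resources into pieces of a common capacity. These pieces have equal columns by symmetry. Merging them back shows that the two original columns are proportional. Continuity covers the other capacities.

*Nested graphs.* Suppose that, for any two resources, the neighbours of one include those of the other. If $\varphi$ is not balanced, take a shortest chain that violates (B1) or (B2). Then $\Pi^->0$, and the chain begins $i_0,a_1,i_1,a_2,i_2$ with three distinct agents. By nestedness, $i_2a_1\in G$ or $i_0a_2\in G$.

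In the first case,
$$\varphi_{i_1a_1}\varphi_{i_2a_2}=\varphi_{i_2a_1}\varphi_{i_1a_2}.$$
Replacing the beginning by $i_0,a_1,i_2$ therefore divides both products by $\varphi_{i_1a_2}>0$.

In the second case,
$$\varphi_{i_0a_2}\varphi_{i_1a_1}=\varphi_{i_0a_1}\varphi_{i_1a_2}>0.$$
Replacing the beginning by $i_0,a_2,i_2$ divides both products by $\varphi_{i_1a_1}>0$.

Either way we obtain a shorter violating chain. Thus $H=H^R$ on nested graphs, including complete graphs.

*Other graphs.* Fix the nodes and use downward induction on the number of edges. If $G$ is not nested, there are edges $ia,jb\in G$ with $ib,ja\notin G$. By continuity, we may assume that $P$ is positive. For the factors in Lemma A.2,
$$(u_i^nv_b^n)(u_j^nv_a^n)=\varphi^n_{ia}\varphi^n_{jb}$$
is bounded. Along a subsequence, one of the two factors on the left converges to a finite limit, say the first. Passing to a further subsequence, Lemma A.2 gives a balanced flow $\psi$ on $G\cup\{ib\}$ whose restriction to $G$ is $H^R(P)$.

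By induction, $H$ selects $\psi$ in the problem obtained by adding this edge and raising $x_i$ and $r_b$ by $\psi_{ib}$. Edge consistency gives $H(P)=H^R(P)$. ∎

*Proof of Theorem 2.3.* Statement 2 implies statement 1.

Suppose statement 1 holds. Then $h$ is admissible. Let $y=h(x,E)$, and consider a complete network with claims $x$ and $m$ resources of capacity $E/m$. By RCG and symmetry, each column is $y/m$. Deleting $k<m$ resources and applying RCG gives instalment invariance for $\delta=k/m$. Continuity gives statement 3.

Lemma B.4 shows that 3 implies 4, and Proposition 2.1 shows that 4 implies 2. The last assertion is Lemma B.5. ∎

## Appendix C. Proof of Theorem 3.2

The Talmud rule is admissible and order preserving (Aumann and Maschler, 1985). Under either hypothesis of the theorem, both coordinates are therefore nondecreasing along each curve $C_\lambda$.

Call a flow **locally fair** if, for each resource $a$, the profile $((\ell_i,\varphi_{ia}))_i$ of its neighbours is fair. Every node-consistent extension selects locally fair flows.

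**Lemma C.1 (Existence).** *Every problem has a locally fair flow.*

*Proof.* Take nonnegative columns $\psi$ with sums $r_a$, and put $\ell_i=x_i-\sum_a\psi_{ia}$, which may be negative. For each resource $a$, give its neighbours the claims $c_i=(\ell_i+\psi_{ia})_+$. Replace its column by $h(c,r_a)$ if $\sum_ic_i\ge r_a$. Otherwise call $a$ a *surplus resource*, pay each $c_i$, and divide the remainder equally. This map is continuous, so it has a fixed point.

At a fixed point, all neighbours of a surplus resource have negative losses. An agent with a negative loss receives nothing from any other resource. If negative losses occur, the total capacity of the surplus resources therefore exceeds the total claim of their neighbours. This contradicts the existence of a flow. Hence all losses are nonnegative, there are no surplus resources, and the fixed point is locally fair. ∎

**Lemma C.2 (No crossing).** *No two fair pairs satisfy*
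$$\ell_1'>\ell_1,\quad y_1'<y_1,\qquad \ell_2'\le\ell_2,\quad y_2'>y_2 . \tag{2}$$

*Proof.* First let $h$ be strictly resource monotonic, and let the pairs lie on $C_\lambda$ and $C_{\lambda'}$. Write $x'=\ell'+y'$. Order preservation on $C_\lambda$ gives $f(x_1',\lambda)>y_1'$. Thus $\lambda>\lambda'$, and strict resource monotonicity gives $f(x_2',\lambda)>y_2'$. The point of $C_\lambda$ with claim $x_2'$ then has share above $y_2$ and loss below $\ell_2$, contradicting order preservation.

For the Talmud rule, a profile is fair exactly when, for some $\lambda\ge0$,
$$y_i=\min\{\ell_i,\lambda\}\ \text{ for all }i,\qquad\text{or}\qquad \ell_i=\min\{y_i,\lambda\}\ \text{ for all }i. \tag{3}$$
In every fair pair, therefore, $y_2\ge\min\{\ell_2,y_1\}$ and $\ell_2\ge\min\{y_2,\ell_1\}$.

If $y_1'<\ell_1'$, then
$$y_2'=\min\{\ell_2',y_1'\}\le\min\{\ell_2,y_1\}\le y_2 .$$
Otherwise $y_1>\ell_1$, and
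$$\ell_2=\min\{y_2,\ell_1\}<\min\{y_2',\ell_1'\}\le\ell_2' .$$
Both conclusions contradict (2). ∎

**Lemma C.3 (Common losses and levels).** *All locally fair flows of a problem have the same losses. If a column of one such flow lies on $C_\lambda$, then so does that column of every other.*

*Proof.* Let $\varphi,\varphi'$ be locally fair and put $A=\{i:\ell_i'>\ell_i\}$. Fix a resource. If it gives some member of $A$ less under $\varphi'$, then by Lemma C.2 it gives no agent outside $A$ more. Its total flow to $A$ therefore does not fall. The same is plainly true if no member of $A$ receives less.

Thus the total share of $A$ does not fall, although each member's share does. So $A$ is empty. Interchanging the flows gives $\ell'=\ell$.

Now let $y,y'$ be the two columns of one resource, with all $(\ell_i,y_i)$ on $C_\lambda$. Let $(s,u)$ be the point of $C_\lambda$ with claim $\ell_1+y_1'$, where 1 is any neighbour.

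If $u>y_1'$, then $s<\ell_1$, so $y_1\ge u>y_1'$. Another neighbour 2 must have $y_2'>y_2$. The pairs $(s,u),(\ell_2,y_2)$ and $(\ell_1,y_1'),(\ell_2,y_2')$ then satisfy (2).

If $u<y_1'$, then $s>\ell_1$ and $y_1\le u<y_1'$. Some neighbour 2 has $y_2'<y_2$, and these pairs satisfy (2) in the opposite order.

Hence $u=y_1'$, and $(\ell_1,y_1')\in C_\lambda$. ∎

*Proof of Theorem 3.2.* Fix a locally fair flow, with losses $\ell$ and levels $\lambda_a$. By Lemma C.3, the locally fair flows are exactly the flows with losses $\ell$ and $(\ell_i,\varphi_{ia})\in C_{\lambda_a}$ on every edge. Each of the latter conditions confines $\varphi_{ia}$ to a closed interval. These flows therefore form a polytope. Let $H(P)$ be its unique minimiser of $\sum\varphi_{ia}^2$. This rule is symmetric and extends $h$.

After an edge is deleted, the remaining flow is locally fair with the same losses and levels. The new polytope is thus the slice of the old one at the flow on the deleted edge. The remaining flow still minimises the sum of squares on this slice, which proves edge consistency.

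Limits of locally fair flows are locally fair. Uniqueness of losses therefore makes the shares continuous. It also shows that all node-consistent extensions give these shares.

For the Talmud rule, let $(b_{ia})_i$ be the CEA allocation among the neighbours of $a$, with claims $\ell_i$ and capacity $\min\{r_a,\sum_i\ell_i\}$, the sum being over these neighbours. Let $m_a$ be their largest loss. By (3), a flow with losses $\ell$ is locally fair exactly when $\varphi\ge b$ and
$$\sum_{ia\in G}(m_a-\ell_i)(\varphi_{ia}-b_{ia})=0 .$$
This sum depends on $\varphi$ only through its row and column sums. It vanishes for one flow with losses $\ell$, by Lemma C.1, and hence for all of them.

The polytope is therefore given by the row sums, the column sums and $\varphi\ge b$. Its constraint matrix depends only on $G$, and its right-hand side is continuous in $(x,r)$. By Hoffman (1952), nonempty polytopes with a fixed constraint matrix are Lipschitz continuous in their right-hand sides, in the Hausdorff metric. The point of least norm is consequently continuous in $(x,r)$. ∎
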